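\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\title{A Kneser-type theorem for almost disjoint halves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the graph on the $n$-subsets of a $2n$-set, with two sets adjacent when they share fewer than $r$ elements, has chromatic number at least $4r-2$ whenever $n \geq r$. For fixed $r$, the bound already holds on an explicit subgraph of polynomial size. This gives polynomial-time algorithms for balanced fair division between two groups, answering a question of Alipour and Jafari.
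\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

For integers $n \geq r \geq 1$, let $G_{n,r}$ be the \emph{generalized Kneser graph} whose vertices are the $n$-element subsets of $[2n] = \{1,\ldots,2n\}$, with $A$ and $B$ adjacent if $|A \cap B| < r$. After Lov\'asz \cite{Lov} determined the chromatic number of the ordinary Kneser graphs by means of the Borsuk--Ulam theorem, Frankl \cite{Fra} studied the version in which small intersections are allowed. When the sets occupy exactly half of the ground set, a topological bound of Daneshpajouh \cite{Dan} gives $\chi(G_{n,r}) \geq 2r$, and Balogh, Cherkashin, and Kiselev \cite{BCK} found colorings with $O(r^2)$ colors for large $n$. Kyropoulou, Suksompong, and Voudouris \cite{KSV} showed that these chromatic numbers govern the fair division of indivisible goods between two groups of agents.

Recently, Alipour and Jafari \cite{AJ} proved that $\chi(G_{n,2}) = 6$, as they had conjectured in \cite{JA}, and that $\chi(G_{n,3}) \geq 10$. Both are cases of the inequality $\chi(G_{n,r}) \geq 4r-2$. They also obtained this inequality for $r \geq 56$ from the discrepancy bounds of Hollender, Manurangsi, Meka, and Suksompong \cite{HMMS} and of Dupr\'e la Tour and Fujii \cite{DF}. They left the remaining values open, and asked whether their method can reach them, beginning with $r=4$.

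Our main theorem covers every value of $r$.

\begin{thm} \label{thm:main}
For all $n \geq r \geq 1$,
\[\chi(G_{n,r}) \geq 4r-2.\]
\end{thm}

Equivalently, $4r-3$ families, each $r$-intersecting, can never cover all $n$-subsets of $[2n]$.

The bound is sharp for $r=1$, where the graph is a perfect matching. It is also sharp for $r=2$: color $A$ by a pair in $\{1,2,3\}$ that lies inside $A$ or inside its complement, together with the side on which it lies. The new cases of Theorem~\ref{thm:main} are $4 \leq r \leq 55$, and the standard topological lower bound cannot prove it (see Section~\ref{sec:short}).

As in \cite{HMMS, DF}, we use the Borsuk--Ulam theorem to find a fractional set with few fractional coordinates, and then round it at random. The new ingredient is the rounding distribution. It is a reweighting of Sampford's sampling scheme \cite{Sam}, and it carries a Laplacian whose spectrum can be bounded uniformly over all fractional sets.

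\subsection*{Small subgraphs and fair division}
Schrijver \cite{Sch} showed that a Kneser graph has a much smaller induced subgraph with the same chromatic number. Our lower bound is likewise carried by a small subgraph.

\begin{defn}
A vector $p \in [0,1]^{2n}$ is \emph{$m$-simple} if there is a set $U \subseteq [2n]$ with $|U| \leq m$ such that $p$ is identically $0$ or identically $1$ on each maximal interval of $[2n] \setminus U$. Let $\cS_m$ be the family of $n$-subsets of $[2n]$ whose indicator vectors are $m$-simple.
\end{defn}

The family $\cS_m$ is closed under complements and has $O_m(n^m)$ members.

\begin{thm} \label{thm:small}
For all $n \geq r \geq 2$, the subgraph of $G_{n,r}$ induced by $\cS_{4r-3}$ has chromatic number at least $4r-2$.
\end{thm}

Now suppose that $N$ goods are to be split into two bundles, one for each of two given groups of agents, and that every agent has a monotone valuation $v$ on sets of goods. An agent whose group receives $A$ \emph{accepts} the allocation up to $c$ goods if $v(A) \geq v(A^c \setminus X)$ for some set $X$ of at most $c$ goods, where $A^c$ denotes the complement of $A$. The allocation is \emph{EF$c$} if every agent accepts it, and \emph{balanced} if the bundle sizes differ by at most one.

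The results of \cite{AJ} guarantee a balanced EF1 allocation for five agents and a balanced EF2 allocation for nine. Alipour and Jafari ask whether these can be found in polynomial time. They can.

\begin{thm} \label{thm:fair}
Fix $c \geq 1$. Any two groups with at most $4c+1$ agents in total, all with monotone valuations, admit a balanced EF$c$ allocation. One can be found in polynomial time using $O_c(N^{5c+1})$ value queries.
\end{thm}

\subsection*{Outline}
Section~\ref{sec:main} proves Theorem~\ref{thm:main}; the argument for $r \geq 4$ does not rely on \cite{AJ}. Section~\ref{sec:small} proves Theorems~\ref{thm:small} and~\ref{thm:fair}, and Section~\ref{sec:final} lists some questions that remain.

\section{Proof of Theorem \ref{thm:main}} \label{sec:main}

For sets $A$ and $B$ of equal size, write $d(A,B) = |A \setminus B|$. This is the least number of single exchanges that turn $A$ into $B$. Since $n \geq r$,
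\begin{equation} \label{eq:adj}
A \text{ is adjacent to } B^c \text{ in } G_{n,r} \quad \Longleftrightarrow \quad d(A,B) < r.
\end{equation}

\subsection{Why the usual arguments fall short} \label{sec:short}
The standard topological bound says that the chromatic number exceeds the $\Z_2$-index of the box complex by at least two. For $r \geq 2$ and $n \geq 2r-1$, the index for $G_{n,r}$ is at most $4r-5$ \cite{AJ}, so this bound gives at most $4r-3$.

We argue with measures instead. From a coloring with $m$ colors, we will obtain a probability measure on sets that vary in at most $m$ coordinates, and two families at distance at least $r$ that both have measure at least $1/m$. We need the measure to be concentrated enough to forbid this when $m = 4r-3$.

The choice of measure matters. Suppose that twelve coordinates equal $1/2$, and that we round them by forming six pairs and independently choosing one element of each. The sets containing at least five first elements and the sets containing at most one are at distance $4$. Both families have measure $7/64 > 1/13$, so this rounding is too weak for $r=4$.

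\subsection{A sphere of fractional sets} \label{sec:sphere}
Identify sets with their indicator vectors, so that the vertices of $G_{n,r}$ are the vertices of the polytope
\[\Delta = \Bigl\{p \in [0,1]^{2n} : \sum_a p_a = n\Bigr\}.\]
Complementation extends to the involution $p \mapsto \bar p = \one - p$. For $m \geq 2$, let $K_m$ be the set of $m$-simple points of $\Delta$. It is a union of faces of $\Delta$ of dimension at most $m-1$, it is preserved by the involution, and its vertex set is $\cS_m$.

Let $W \subseteq \R^m$ be the hyperplane of vectors with coordinate sum zero. Call a map $F \colon K_m \to W$ \emph{odd} if $F(\bar p) = -F(p)$.

\begin{lem} \label{lem:bu}
Every continuous odd map $F \colon K_m \to W$ has a zero.
\end{lem}
\begin{proof}
We use the parametrization of cuts due to Hobby and Rice \cite{HR}. Given $z = (z_0,\ldots,z_m) \in S^m$, divide $[0,2n]$ into consecutive intervals of lengths $2nz_0^2, \ldots, 2nz_m^2$, and call an interval positive if its coordinate $z_j$ is positive. Let $p_a(z)$ be the length of the positive part of $[a-1,a]$. Then $p(z)$ is continuous in $z$, and $p(-z) = \one - p(z)$. It is also $m$-simple: for each of the $m$ cuts, put into $U$ one index $a$ such that $[a-1,a]$ contains the cut.

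Let $\beta(z) = \sum_a p_a(z) - n$ and $Y = \beta^{-1}(0)$, so that $p$ maps $Y$ into $K_m$. Extend $F \circ p$ from $Y$ to a continuous map $S^m \to W$ by the Tietze theorem, and let $\tilde F$ be the odd part of the extension. It still agrees with $F \circ p$ on $Y$. By the Borsuk--Ulam theorem, the odd map $(\tilde F, \beta) \colon S^m \to W \oplus \R \cong \R^m$ vanishes at some $z$. Then $z \in Y$ and $F(p(z)) = 0$.
\end{proof}

\subsection{The rounding distribution}
For $p \in \Delta$, write $q_a = 1-p_a$. For an $n$-set $A$, put
\[\pi(A) = \prod_{a \in A} p_a \prod_{b \notin A} q_b, \qquad D(A) = \sum_{a \in A} q_a = \sum_{b \notin A} p_b, \qquad V = \sum_a p_aq_a.\]
The two expressions for $D(A)$ agree because $|A| = \sum_a p_a$. If $p$ is not a vertex of $\Delta$, let $\nu_p$ be the probability measure on $n$-sets with
\[\nu_p(A) \propto \pi(A)\Bigl(D(A)^2 + \frac V2\Bigr).\]
If $p$ is a vertex, let $\nu_p$ be the point mass at $p$. In both cases, the support of $\nu_p$ is the vertex set of the smallest face containing $p$, and
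\begin{equation} \label{eq:sym}
\nu_{\bar p}(A^c) = \nu_p(A).
\end{equation}

\begin{lem} \label{lem:cont}
The measure $\nu_p$ depends continuously on $p \in \Delta$.
\end{lem}
\begin{proof}
Away from the vertices, the weights are continuous and have positive sum. Suppose that $p$ tends to a vertex $A$ through other points, and let $\varepsilon = D(A)$. The numbers $e_a = |p_a - \one_A(a)|$ are at most $\varepsilon$ and sum to $2\varepsilon$. Hence $V = \sum_a e_a(1-e_a) \geq 2\varepsilon(1-\varepsilon)$, and the weight of $A$ is at least $(1-o(1))\varepsilon$. Any other $n$-set $B$ differs from $A$ in at least two coordinates, so $\pi(B) \leq \varepsilon^2$ and the weight of $B$ is $O_n(\varepsilon^2)$. Thus $\nu_p(A) \to 1$.
\end{proof}

For the rest of this subsection, fix $m \geq 2$ and a point $p \in \Delta$ which is not a vertex and has at most $m$ fractional coordinates. Let $U$ be the set of these coordinates, and let $\ell = \sum_{a \in U} p_a$. On the support of $\nu_p$, the other coordinates do not affect $\pi$, $D$, or $V$. We therefore discard them and work with $\ell$-subsets of $U$, defining $\pi$ on all subsets of $U$ by the same product.

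Call $\{A,B\}$ an \emph{exchange} if $A = I+a$ and $B = I+b$ for an $(\ell-1)$-set $I$ and distinct $a,b \notin I$. Writing $S = A \cup B$, we give it the weight
\[w(A,B) = \pi(A)q_ap_b = \pi(I)p_ap_b = \pi(S)q_aq_b.\]
This is symmetric in $A$ and $B$, and $\sum_B w(A,B) = \pi(A)D(A)^2$. For a real function $g$ on the $\ell$-sets, define
\[\cE(g) = \sum_{\{A,B\}} w(A,B)\,(g(A)-g(B))^2,\]
where the sum is over exchanges. These definitions are unchanged if we complement all sets and swap $p$ with $q$. We refer to this symmetry as \emph{duality}.

For an $(\ell-1)$-set $I$, let $P_I = \sum_{a \notin I} p_a$ and $g_I = P_I^{-1}\sum_{a \notin I} p_a\, g(I+a)$. The exchanges with $A \cap B = I$ contribute to $\cE(g)$ the amount
\begin{equation} \label{eq:clique}
\cE_I(g) = \pi(I)P_I \sum_{a \notin I} p_a\,(g(I+a) - g_I)^2.
\end{equation}
When $A = I+a$, we have $\pi(I)p_a = \pi(A)q_a$ and $P_I = D(A)+p_a$. Below, a sum with no index runs over all $\ell$-sets.

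The following Poincar\'e inequality is the heart of the proof.

\begin{lem} \label{lem:gap}
If $\sum \pi D g = 0$, then $\cE(g) \geq \sum \pi D g^2$.
\end{lem}
\begin{proof}
Let $g$ be arbitrary for now. For $a \in A$ and $b \notin A$, put $\nabla_{ab} = g(A) - g(A-a+b)$, and define
\[Lg(A) = \frac{1}{D(A)} \sum_{a \in A,\, b \notin A} q_ap_b \nabla_{ab}.\]
The operator $L$ is self-adjoint for the inner product $\langle f,g \rangle = \sum \pi D fg$, and $\langle g, Lg \rangle = \cE(g)$. Any two $\ell$-sets are joined by exchanges, so the kernel of $L$ consists of the constants. It suffices to prove that $\langle g, Lg \rangle \leq \langle Lg, Lg \rangle$ for all $g$, since every nonzero eigenvalue is then at least $1$.

Fix $A$, and independently choose $a \in A$ and $b \notin A$ with probabilities $q_a/D(A)$ and $p_b/D(A)$. Expanding $\E(\nabla - \E_a\nabla - \E_b\nabla + \E\nabla)^2 \geq 0$ gives
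\begin{equation} \label{eq:anova}
\E_a(\E_b\nabla)^2 + \E_b(\E_a\nabla)^2 \leq \E\nabla^2 + (\E\nabla)^2.
\end{equation}
We multiply by $\pi(A)D(A)^3$, sum over $A$, and compute the four resulting terms.

With $I = A-a$, we have $\E_b\nabla = P_I(g(A)-g_I)/D(A)$. By \eqref{eq:clique}, the first term is therefore
\[\sum_I \pi(I)P_I^2 \sum_{a \notin I} p_a\,(g(I+a)-g_I)^2 = \sum_{\{A,B\}} P_{A \cap B}\, w(A,B)\,(g(A)-g(B))^2.\]
By duality, the second term is the same sum with $Q_{A \cup B} = \sum_{x \in A \cup B} q_x$ in place of $P_{A \cap B}$. The third is the same sum with $D(A)+D(B)$ in that place. Since $\E\nabla = Lg(A)/D(A)$, the fourth is $\langle Lg, Lg \rangle$.

Finally, if $A = I+a$ and $B = I+b$, then
\[P_{A \cap B} + Q_{A \cup B} = (D(A)+p_a) + (D(B)+q_a) = D(A)+D(B)+1.\]
Hence the summed form of \eqref{eq:anova} is exactly $\cE(g) \leq \langle Lg, Lg \rangle$.
\end{proof}

\begin{rmk}
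The measure proportional to $\pi D$ is Sampford's design \cite{Sam}. Bounding a spectral gap by comparing $\langle Lg,Lg\rangle$ with $\langle g,Lg\rangle$ is the Bochner method, developed for particle systems in \cite{BCDP}.
\end{rmk}

We need two further estimates, both consequences of completing squares.

\begin{lem} \label{lem:sandwich}
For every $g$,
\[\sum \pi\Bigl(D^2 - \frac{mV}{4}\Bigr)g^2 \leq \cE(g) \leq \sum \pi\Bigl(D^2 + \frac V2\Bigr)g^2.\]
\end{lem}
\begin{proof}
Replacing the mean $g_I$ by $0$ cannot decrease \eqref{eq:clique}. Therefore
\begin{align*}
\cE(g) &\leq \sum_A \pi(A)g(A)^2 \sum_{a \in A} q_a(D(A)+p_a) \\
&= \sum_A \pi(A)g(A)^2\Bigl(D(A)^2 + \sum_{a \in A} p_aq_a\Bigr).
\end{align*}
By duality, the same holds with the last sum taken over $a \notin A$. The average of these two inequalities is the upper bound.

For the lower bound, let $s_a = \sqrt{p_aq_a}$. The exchange $A = I+a$, $B = I+b$ has weight $s_as_b\sqrt{\pi(A)\pi(B)}$, so
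\[2w(A,B)g(A)g(B) \leq s_as_b\bigl(\pi(A)g(A)^2 + \pi(B)g(B)^2\bigr).\]
For each $A$, the Cauchy--Schwarz inequality gives
\[\sum_{a \in A,\, b \notin A} s_as_b \leq \frac14\Bigl(\sum_{a \in U} s_a\Bigr)^2 \leq \frac{mV}{4}.\]
Now substitute into $\cE(g) = \sum \pi D^2g^2 - 2\sum_{\{A,B\}} w(A,B)g(A)g(B)$.
\end{proof}

Together, these bounds confine the spectrum of a Laplacian for $\nu_p$. Define
\[Mg(A) = \frac{1}{D(A)^2 + V/2}\sum_{a \in A,\, b \notin A} q_ap_b\,\bigl(g(A) - g(A-a+b)\bigr).\]

\begin{prop} \label{prop:spec}
The operator $M$ is self-adjoint on $L^2(\nu_p)$, and its kernel consists of the constants. Its nonzero eigenvalues lie in $[1/\kappa, 1]$, where $\kappa = m/4+1$.
\end{prop}
\begin{proof}
Use the unnormalized inner product $\sum \pi(D^2+V/2)fg$. Then $M$ is self-adjoint with quadratic form $\cE$, which identifies its kernel. By Lemma~\ref{lem:sandwich}, its eigenvalues are at most $1$.

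Fix $A$ and let $e_a = |p_a - \one_A(a)|$ for $a \in U$. These numbers sum to $2D(A)$, and there are at most $m$ of them, so
\[V = \sum_{a \in U} (e_a - e_a^2) \leq 2D(A) - \frac{4D(A)^2}{m}.\]
It follows that, pointwise,
\[D^2 + \frac V2 \leq \Bigl(\frac m4 + \frac12\Bigr)D + \Bigl(\frac12 - \frac1m\Bigr)\Bigl(D^2 - \frac{mV}{4}\Bigr),\]
because the right side minus the left side is $\frac{m+2}{8}\bigl(2D - \frac{4D^2}{m} - V\bigr)$.

Given $g$, choose a constant $t$ with $\sum \pi D(g-t) = 0$. Applying Lemmas~\ref{lem:gap} and~\ref{lem:sandwich} to $g-t$ yields
\[\sum \pi\Bigl(D^2 + \frac V2\Bigr)(g-t)^2 \leq \Bigl(\frac m4 + 1 - \frac1m\Bigr)\cE(g) \leq \kappa\,\cE(g).\]
If $g$ is orthogonal to the constants, the left side is at least the squared norm of $g$. Hence every nonzero eigenvalue is at least $1/\kappa$.
\end{proof}

We pass from eigenvalues to distances by the polynomial method of Chung, Faber, and Manteuffel \cite{CFM} and van Dam and Haemers \cite{vDH}. Let $T_j$ be the Chebyshev polynomial of degree $j$.

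\begin{lem} \label{lem:far}
Let $\cF$ and $\cG$ be families of $\ell$-sets with $\nu_p(\cF) = \nu_p(\cG) = \alpha$. If $d(A,B) \geq r$ for all $A \in \cF$ and $B \in \cG$, then
\[\alpha \leq \frac{1}{1 + T_{r-1}(1+8/m)}.\]
\end{lem}
\begin{proof}
The polynomial $R(x) = T_{r-1}\bigl(\frac{\kappa+1-2\kappa x}{\kappa-1}\bigr)$ has degree $r-1$. It satisfies $|R| \leq 1$ on $[1/\kappa,1]$ and $R(0) = T_{r-1}(1+8/m)$. The $(A,B)$ entry of $M^j$ vanishes when $d(A,B) > j$, so $\langle \one_\cF, R(M)\one_\cG \rangle = 0$ in $L^2(\nu_p)$.

The functions $\one_\cF - \alpha$ and $\one_\cG - \alpha$ are orthogonal to the constants, and each has squared norm $\alpha(1-\alpha)$. By Proposition~\ref{prop:spec},
\[0 = R(0)\alpha^2 + \langle \one_\cF - \alpha, R(M)(\one_\cG - \alpha) \rangle \geq R(0)\alpha^2 - \alpha(1-\alpha),\]
which rearranges to the claim.
\end{proof}

\subsection{Assembling the proof}
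The preceding lemmas give a numerical criterion.

\begin{prop} \label{prop:crit}
Let $n \geq r \geq 2$ and $m \geq 2$. If $T_{r-1}(1+8/m) > m-1$, then the subgraph of $G_{n,r}$ induced by $\cS_m$ has no proper $m$-coloring.
\end{prop}
\begin{proof}
Suppose that $\cF_1,\ldots,\cF_m$ are the classes of such a coloring. For $p \in K_m$, the measure $\nu_p$ is supported on $\cS_m$. Hence
\[F(p) = \bigl(\nu_p(\cF_j) - \nu_{\bar p}(\cF_j)\bigr)_{j \in [m]}\]
defines an odd map $K_m \to W$, which is continuous by Lemma~\ref{lem:cont}. Let $p$ be a zero given by Lemma~\ref{lem:bu}.

Choose $j$ with $\alpha = \nu_p(\cF_j) \geq 1/m$, and let $\cG = \{B : B^c \in \cF_j\}$. By \eqref{eq:sym}, we also have $\nu_p(\cG) = \alpha$. By \eqref{eq:adj}, every member of $\cF_j$ is at distance at least $r$ from every member of $\cG$. In particular, the two families are disjoint, so $\nu_p$ is not a point mass and $p$ is not a vertex. Applying Lemma~\ref{lem:far} to their restrictions to the support of $\nu_p$ gives $\alpha < 1/m$, a contradiction.
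\end{proof}

\begin{lem} \label{lem:num}
If $r \geq 4$ and $m = 4r-3$, then $T_{r-1}(1+8/m) > m-1$.
\end{lem}
\begin{proof}
For $r = 4$, we have $T_3(21/13) = 26397/2197 > 12$. Suppose that $r \geq 5$, and note that $\kappa = r+1/4$. The formula for $T_{r-1}$ on $[1,\infty)$ gives
\[T_{r-1}\Bigl(\frac{\kappa+1}{\kappa-1}\Bigr) \geq \frac12\Bigl(\frac{\sqrt\kappa+1}{\sqrt\kappa-1}\Bigr)^{r-1} \geq \frac12\exp\Bigl(\frac{2(r-1)}{\sqrt{r+1/4}}\Bigr).\]
It remains to check that $2(r-1)/\sqrt{r+1/4} > \ln(8(r-1))$. At $r=5$, the left side exceeds $3.49$ and the right side is less than $3.47$. For real $r \geq 5$, the derivative of the left side is at least $(r+1/4)^{-1/2}$, which exceeds the derivative $1/(r-1)$ of the right side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $r \geq 4$, combine Proposition~\ref{prop:crit} with Lemma~\ref{lem:num}. The case $r=1$ is trivial. The cases $r = 2$, $n \geq 2$ and $r=3$, $n \geq 4$ are proved in \cite{AJ}, and $G_{3,3}$ is the complete graph $K_{20}$.
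\end{proof}

\section{Small Subgraphs and Fair Division} \label{sec:small}

Proposition~\ref{prop:crit} and Lemma~\ref{lem:num} already prove Theorem~\ref{thm:small} for $r \geq 4$. The five-agent and nine-agent problems correspond to $r=2$ and $r=3$, where the numerical criterion fails. For these values, we show that the homological results of \cite{AJ} about the whole graph can be applied to one face of $K_m$ at a time. In Sections~\ref{sec:local} and~\ref{sec:smallproof}, we take $r \in \{2,3\}$ and $m = 4r-3$.

\subsection{Passing to a face} \label{sec:local}
Let $\cA$ be the family of all $\ell$-subsets of a finite set. A \emph{ball} is a family of the form $\{A \in \cA : d(A,B) < r\}$ with $B \in \cA$. Let $C(\cA)$ be the simplicial complex of subfamilies of balls. Call a map $\gamma \colon \cA \to [m]$ \emph{deficient} if it omits a color on every ball. Such a map induces a simplicial map from $C(\cA)$ to the boundary $\Sigma \cong S^{m-2}$ of the simplex with vertex set $[m]$.

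\begin{thm}[Alipour--Jafari {\cite[Sections 3 and 4]{AJ}}] \label{thm:aj}
For $\cA = \binom{[18]}{9}$:
\begin{enumerate}
\item[(i)] the complex $C(\cA)$ is $(m-3)$-connected;
\item[(ii)] every deficient map induces the zero homomorphism
\[H_{m-2}(C(\cA);\F_2) \to H_{m-2}(\Sigma;\F_2).\]
\end{enumerate}
\end{thm}

Part (i) is contained in their propositions on pentagon and rook generators. Those propositions also say that $H_{m-2}(C(\cA);\F_2)$ is spanned by certain cycles on $m$ vertices. Their two local coloring lemmas show that a deficient map repeats a color on each of these cycles, which is (ii).

\begin{lem} \label{lem:face}
Both conclusions of Theorem~\ref{thm:aj} hold for $\cA = \binom{U}{\ell}$ whenever $1 \leq \ell < |U| \leq m$.
\end{lem}
\begin{proof}
Regard $U$ as a subset of $[18]$, and fix a set $I \subseteq [18] \setminus U$ of size $9-\ell$. The map $\iota(A) = A \cup I$ embeds $\cA$ isometrically in $\binom{[18]}{9}$. In the other direction, let $\rho(X)$ consist of the first $\ell$ elements of $X \cap U$ if $|X \cap U| \geq \ell$. If $|X \cap U| \leq \ell$, let $U \setminus \rho(X)$ consist of the first $|U|-\ell$ elements of $U \setminus X$. The two rules agree when both apply, and $\rho\iota$ is the identity.

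Suppose that $d(X,X') = 1$. The sizes of $X \cap U$ and $X' \cap U$ differ by at most one, so one of the two rules applies to both sets. Under the first rule, $\rho(X)$ and $\rho(X')$ both contain the first $\ell-1$ elements of $X \cap X' \cap U$, so their distance is at most one. The second rule is symmetric. Hence $\rho$ does not increase distances.

It follows that $\iota$ and $\rho$ map balls into balls. They exhibit $C(\cA)$ as a retract of $C\bigl(\binom{[18]}{9}\bigr)$, which gives (i). If $\gamma$ is deficient on $\cA$, then $\gamma\rho$ is deficient on $\binom{[18]}{9}$, and (ii) follows from $\gamma = (\gamma\rho)\iota$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:small}} \label{sec:smallproof}
Since Theorem~\ref{thm:aj}(ii) uses coefficients in $\F_2$, we need a parity version of Lemma~\ref{lem:bu}.

\begin{lem} \label{lem:parity}
Suppose that $2n > m$. Let $F \colon K_m \to W$ be continuous and odd, with no zero on a face of dimension at most $m-2$. Then $K_m$ has an $(m-1)$-dimensional face $\Phi$ such that $F \colon \partial\Phi \to W \setminus \{0\}$ has odd degree.
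\end{lem}
\begin{proof}
Every face of $K_m$ has a coordinate fixed at $0$ or $1$, so the involution acts freely on points and on faces. Let $\omega \in H^1(K_m/\Z_2;\F_2)$ classify this double cover. The map $F$ is a section of the sum of $m-1$ copies of the associated line bundle. The top Stiefel--Whitney class of this bundle is $\omega^{m-1}$, and it is represented by the cochain that records the degrees in the statement modulo $2$ \cite[\S12]{MS}. If all these degrees are even, then $\omega^{m-1} = 0$.

Recall the equivariant map $p \colon Y \to K_m$ from the proof of Lemma~\ref{lem:bu}. As $K_m$ is a finite free $\Z_2$-complex, this map extends equivariantly to an invariant open neighborhood $O$ of $Y$ in $S^m$. Let $x$ generate $H^1(\R P^m;\F_2)$. Then $x^{m-1}$ vanishes on $O/\Z_2$. Moreover, $x$ vanishes on $(S^m \setminus Y)/\Z_2$, because the sign of $\beta$ trivializes the double cover there. These two open sets cover $\R P^m$, so $x^m = 0$, a contradiction.
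\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}]
As noted above, only $r \in \{2,3\}$ remains. If $2n \leq m$, every $n$-set is $m$-simple and Theorem~\ref{thm:main} applies. Assume that $2n > m$ and that $\gamma \colon \cS_m \to [m]$ is a proper coloring. We will contradict Lemma~\ref{lem:parity}.

For a face $\Phi$ of $K_m$, let $\cA_\Phi$ be its vertex set. After discarding the fixed coordinates, this is a single set or a family as in Lemma~\ref{lem:face}. By \eqref{eq:adj}, the ball around $B$ omits the color $\gamma(B^c)$, so $\gamma$ is deficient on $\cA_\Phi$.

Let $H(\Phi)$ be the space of pairs $(\lambda,\mu)$ of probability measures on $\cA_\Phi$ such that $d(A,B) < r$ whenever $\lambda(A) > 0$ and $\mu(B) > 0$. This is a complex of products of simplices, indexed by the pairs of supports. The projection $(\lambda,\mu) \mapsto \lambda$ onto $C(\cA_\Phi)$ is a homotopy equivalence by Quillen's fiber lemma \cite[Theorem 10.5]{Bjo}. Indeed, the poset of pairs whose first support contains a given simplex $\sigma$ deformation retracts onto the poset of pairs with first support $\sigma$, which has a greatest element. By Lemma~\ref{lem:face}, the space $H(\Phi)$ is $(m-3)$-connected.

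Write $\lambda^c$ for the image of $\lambda$ under complementation. The involution $(\lambda,\mu) \mapsto (\mu^c,\lambda^c)$ carries $H(\Phi)$ to $H(\bar\Phi)$. By induction on dimension, we can construct a continuous equivariant map $p \mapsto (\lambda_p,\mu_p)$ on the $(m-2)$-skeleton of $K_m$ that sends each face $\Phi$ into $H(\Phi)$. At each step, connectivity extends the map over one face in each pair $\{\Phi,\bar\Phi\}$, and the involution defines it on the other.

On this skeleton, put
\[F(p) = \gamma_*\lambda_p - \gamma_*\mu_p^c \in W,\]
where $\gamma_*$ takes a measure to the distribution of its color. This map is odd. By \eqref{eq:adj}, the two distributions have disjoint supports, so $F(p) \neq 0$. Extend $F$ to an odd map on $K_m$ by coning over the $(m-1)$-dimensional faces.

Let $\Phi$ be one of these faces. For $p \in \partial\Phi$ and $t \in [0,1]$, the vector
\[\gamma_*\lambda_p - (1-t)\,\gamma_*\mu_p^c - \frac{t}{m}\one\]
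is nonzero, since it is negative on the support of $\gamma_*\mu_p^c$. Thus, up to the homotopy equivalence $\Sigma \to W \setminus \{0\}$ given by subtracting $\one/m$, the restriction of $F$ to $\partial\Phi$ is homotopic to the composite
\[\partial\Phi \xrightarrow{\ \lambda\ } C(\cA_\Phi) \xrightarrow{\ \gamma_*\ } \Sigma.\]
By Lemma~\ref{lem:face}, this composite has even degree. As $\Phi$ was arbitrary, this contradicts Lemma~\ref{lem:parity}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fair}}
We use the correspondence between agents and color classes from \cite{KSV}; see also \cite[Section 2]{AJ}.

\begin{proof}[Proof of Theorem \ref{thm:fair}]
If $N$ is odd, add a good that affects no valuation, and remove it at the end. We may therefore identify the goods with $[2n]$. If $n \leq c$, every balanced allocation is EF$c$. Otherwise, let $r = c+1$ and $m = 4r-3 = 4c+1$, and identify a balanced allocation with the bundle of the first group.

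Suppose that an agent of the first group, with valuation $v$, rejects two allocations $A$ and $B$ that are adjacent in $G_{n,r}$. Then $|A^c \cap B^c| = |A \cap B| \leq c$. Taking $X = A^c \cap B^c$ in the definition of acceptance gives
\[v(A) < v(A^c \cap B) \leq v(B) < v(B^c \cap A) \leq v(A),\]
which is impossible. Complementation is an automorphism of $G_{n,r}$, so the same conclusion holds for the second group.

If every member of $\cS_m$ were rejected by some agent, coloring it by such an agent would contradict Theorem~\ref{thm:small}. Hence $\cS_m$ contains an EF$c$ allocation. The algorithm lists the $O_c(N^{4c+1})$ members of $\cS_m$ and tests each one by trying all $O_c(N^c)$ choices of $X$ for every agent.
\end{proof}

\begin{rmk}
In the search problem of \cite{AJ}, the valuations are given by circuits, and a violation of monotonicity is also an acceptable output. This version can be solved in polynomial time as well. If all of $\cS_m$ is rejected, Theorem~\ref{thm:small} gives two adjacent members rejected by the same agent. We find them by checking all pairs, and one of the two weak inequalities above then fails.
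\end{rmk}

\section{Final Remarks and Open Questions} \label{sec:final}

\subsection{Exact values}
Proposition~\ref{prop:crit} can give more than Theorem~\ref{thm:main}. Since $T_4(13/9) > 17$ and $T_5(33/25) > 24$, it shows that
\[\chi(G_{n,5}) \geq 19 \qquad \text{and} \qquad \chi(G_{n,6}) \geq 26.\]
We have not determined the eventual value of $\chi(G_{n,r})$ for any $r \geq 3$. In particular, the problem from \cite{AJ} of locating $\chi(G_{n,3})$ between $10$ and $14$ remains open.

\subsection{Faster algorithms}
The algorithm of Theorem~\ref{thm:fair} uses $O(N^6)$ queries for five agents and $O(N^{11})$ queries for nine. We have not tried to optimize these exponents. It would be interesting to know the true query complexity of balanced EF1 for five agents.

\begin{thebibliography}{99}

\bibitem{AJ} S. Alipour and A. Jafari, \emph{Balanced fair division and generalized Kneser graphs}, arXiv:2611.04486 (2026).

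\bibitem{BCK} J. Balogh, D. Cherkashin, and S. Kiselev, \emph{Coloring general Kneser graphs and hypergraphs via high-discrepancy hypergraphs}, European J. Combin. \textbf{79} (2019).

\bibitem{Bjo} A. Bj\"orner, \emph{Topological methods}, in Handbook of Combinatorics, Elsevier, 1995, 1819--1872.

\bibitem{BCDP} A.-S. Boudou, P. Caputo, P. Dai Pra, and G. Posta, \emph{Spectral gap estimates for interacting particle systems via a Bochner-type identity}, J. Funct. Anal. \textbf{232} (2006).

\bibitem{CFM} F. R. K. Chung, V. Faber, and T. A. Manteuffel, \emph{An upper bound on the diameter of a graph from eigenvalues associated with its Laplacian}, SIAM J. Discrete Math. \textbf{7} (1994).

\bibitem{vDH} E. R. van Dam and W. H. Haemers, \emph{Eigenvalues and the diameter of graphs}, Linear Multilinear Algebra \textbf{39} (1995).

\bibitem{Dan} H. R. Daneshpajouh, \emph{On the chromatic number of generalized Kneser hypergraphs}, European J. Combin. \textbf{81} (2019), 150--155.

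\bibitem{DF} M. Dupr\'e la Tour and K. Fujii, \emph{Discrepancy and fair division for non-additive valuations}, preprint (2025).

\bibitem{Fra} P. Frankl, \emph{On the chromatic number of the general Kneser-graph}, J. Graph Theory \textbf{9} (1985).

\bibitem{HR} C. R. Hobby and J. R. Rice, \emph{A moment problem in $L_1$ approximation}, Proc. Amer. Math. Soc. \textbf{16} (1965).

\bibitem{HMMS} A. Hollender, P. Manurangsi, R. Meka, and W. Suksompong, \emph{Discrepancy beyond additive functions with applications to fair division}, Innovations in Theoretical Computer Science (2026).

\bibitem{JA} A. Jafari and S. Alipour, \emph{On the chromatic number of generalized Kneser graphs}, Contrib. Discrete Math. \textbf{12} (2017).

\bibitem{KSV} M. Kyropoulou, W. Suksompong, and A. A. Voudouris, \emph{Almost envy-freeness in group resource allocation}, Theoret. Comput. Sci. \textbf{841} (2020).

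\bibitem{Lov} L. Lov\'asz, \emph{Kneser's conjecture, chromatic number, and homotopy}, J. Combin. Theory Ser. A \textbf{25} (1978).

\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic Classes}, Princeton University Press, 1974.

\bibitem{Sam} M. R. Sampford, \emph{On sampling without replacement with unequal probabilities of selection}, Biometrika \textbf{54} (1967).

\bibitem{Sch} A. Schrijver, \emph{Vertex-critical subgraphs of Kneser graphs}, Nieuw Arch. Wisk. \textbf{26} (1978).

\end{thebibliography}

\end{document}
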